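\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notation-definition}[theorem]{Notation-Definition}
\numberwithin{equation}{section}

\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calO{\mathcal{O}}
\def\calX{\mathcal{X}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bfm{\mathbf{m}}
\def\rmK{\mathrm{K}}
\def\Or{\overline r}
\def\ve{\varepsilon}
\def\tH{\widetilde{\mathrm{H}}}
\def\ur{\mathrm{ur}}
\def\Iw{\mathrm{Iw}}
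\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Slopes of local ghost series are additive under direct sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of \cite{Ren} asserts that, for modules of generic reducible
type, the ghost series of a direct sum has the same Newton polygons as the
product of the ghost series of the summands if and only if the types are
pairwise equal or companion. We show that the ``only if'' part is false: the
Newton polygons always agree. Starting from the known dimension formulas, the
proof needs only a symmetry of floor functions and a bisection argument.
We also locate the error in \cite{Ren}.
\end{abstract}

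\keywords{Modular forms, ghost conjecture, Newton polygons}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p\geq 7$ is a prime, $\rmK_p:=\GL_2(\ZZ_p)$, and $v_p$ is the
valuation on $\CC_p$ with $v_p(p)=1$. We write
$\bfm_{\CC_p}:=\{w\in\CC_p\mid v_p(w)>0\}$.

The ghost conjecture of Bergdall and Pollack \cite{BP1,BP2} predicts the
$U_p$-slopes of modular forms from a power series, the ghost series, which is
built from dimensions of spaces of classical forms. Liu, Truong, Xiao and Zhao
formulated a local version for $\calO\llbracket\rmK_p\rrbracket$-projective
augmented modules \cite{LTXZ1}, and proved it under a strong genericity
condition \cite{LTXZ2}. Characteristic power series multiply under direct sum,
whereas ghost series do not. This leads to the following conjecture, which Ren
extracts from a question in \cite{BP2}.

\begin{conjecture}[{\cite[Conjecture~1.1]{Ren}}]\label{conj}
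At every point of a weight disc, the ghost series of $\tH_1\oplus\tH_2$ has the
same Newton polygon as the product of the ghost series of $\tH_1$ and $\tH_2$.
\end{conjecture}

We use the terminology of \cite{Ren}. Let $\calO$ be the ring of integers of a
finite extension of $\QQ_p(\sqrt p)$, with residue field $\FF$. Put
$\Delta:=\FF_p^\times$, let $\omega:\Delta\to\calO^\times$ be the Teichm\"uller
character, and fix a character $\ve:\Delta^2\to\calO^\times$. A representation
$\Or:\Gal_\QQ\to\GL_2(\FF)$ is \emph{hybrid of type $(a,b)$}, where
$0\leq a,b\leq p-2$, if it is absolutely irreducible, is reducible on
$\Gal_{\QQ_p}$, and satisfies
\[
\Or|_{I_{\QQ_p}}\simeq
\begin{pmatrix}\omega_1^{a+b+1}&*\\0&\omega_1^{b}\end{pmatrix}
\]
with $\omega_1$ the first fundamental character. Both $\Or$ and $(a,b)$ are
called \emph{generic} if $1\leq a\leq p-4$, and \emph{$\ve$-related} if $\ve$
restricts to $\omega^{a+2b}$ on the diagonal of $\Delta^2$. The
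\emph{companion} of a generic pair $(a,b)$ is $(p-3-a,\{a+b+1\})$, where
$\{n\}\in\{0,\dots,p-2\}$ is the residue of $n$ modulo $p-1$. We write $\NP$
for the Newton polygon, and $\#$ for the operation that merges the slopes of
polygons, with multiplicity.

Our result is the following. It is proved at the end of \S\ref{S3}, using one
proposition that is established in \S\ref{S4}.

\begin{theorem}\label{keythm}
Let $\Or_1,\dots,\Or_u$ be generic $\ve$-related hybrid representations, and
let $\tH_i$ be an $\calO\llbracket\rmK_p\rrbracket$-projective augmented module
of type $\Or_i$ for each $i$. Put $\tH:=\bigoplus_{i=1}^u\tH_i$. Then the ghost
series of Definition~\ref{def:ghost} satisfy
\begin{equation}\label{eq:main}
\NP\big(G^{(\ve)}_{\tH}(w_\star,-)\big)
=\NP\big(G^{(\ve)}_{\tH_1}(w_\star,-)\big)\,\#\cdots\#\,
\NP\big(G^{(\ve)}_{\tH_u}(w_\star,-)\big)
\end{equation}
for every $w_\star\in\bfm_{\CC_p}$. In particular, Conjecture~\ref{conj} holds
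for generic types.
\end{theorem}

\begin{remark}
In the same setting, \cite[Theorem~1.3]{Ren} claims that \eqref{eq:main} holds
for all $w_\star$ if and only if any two of the types are equal or companion.
Theorem~\ref{keythm} contains the ``if'' part and refutes the ``only if'' part,
so \emph{that theorem is false as stated}. For example, take
$\ve=1\times\omega$ and the types $(1,0)$ and $(1,\frac{p-1}{2})$. They are
generic and $\ve$-related, and they are neither equal nor companion, yet
\eqref{eq:main} holds. (The statement in \cite{Ren} prints $a+b-1$ where its
proof uses $a+b+1$. The example applies to both readings.)
Remark~\ref{rem:error} identifies the faulty step.
\end{remark}

Two recent papers are closely related. Bergdall and Pollack \cite{BP3} compare
the Newton polygon of the ghost series of a list of types with those of its
members. Wang \cite[\S5.2]{Wang} gives a direct sum theorem for lists that may
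include non-generic types. We have seen only excerpts of these two arguments.
They may well cover the statement of Theorem~\ref{keythm}, and we claim no
priority for it. Our purpose is to give a short and self-contained proof.

The proof attaches to each module a multiset $x_1\leq x_2\leq\cdots$ of
integers. Direct sum becomes union, and the $n$th ghost coefficient becomes
$\rho_{x_1}\cdots\rho_{x_n}$ for rational functions $\rho_x$ that do not depend
on the module. We then search by bisection for the place where the Newton
polygon passes a given slope. A local symmetry of $v_p(\rho_x(w_\star))$ shows
that the same half can be kept for all modules at once. We never determine the
vertices of a Newton polygon. We use no near-Steinberg ranges, auxiliary
polygons $\Delta_k$, digit sums, or ordering of the types.

Some ingredients have precedents. Quotients of consecutive ghost coefficients
are studied in \cite[\S2]{BP2}. The $x_n$ are a variant of the degrees of the
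power basis in \cite{LTXZ1}, and taking their union recasts the factorization
in \cite[Proposition~3.20]{Ren}. The reflection identity in
Lemma~\ref{lem:key} is a local form of the ghost duality of
\cite[Proposition~4.18(4)]{LTXZ1}. The only result we quote without proof is
the pair of dimension formulas in Proposition~\ref{prop:dim}.

\section{Local ghost series}

Write $\ve=\ve_1\times\ve_1\omega^{k_0-2}$ with $2\leq k_0\leq p$, and let
$\calK:=\{k\geq2\mid k\equiv k_0 \bmod (p-1)\}$. For $k\in\calK$ put
$k_\bullet:=\frac{k-k_0}{p-1}$ and $w_k:=\exp((k-2)p)-1$. Then
\begin{equation}\label{eq:dist}
v_p(w_k)\geq1\quad\text{and}\quad v_p(w_k-w_{k'})=1+v_p(k-k').
\end{equation}

\subsection{The modules and their dimensions}
Let $P_{a,b}$ be the projective envelope of $\Sym^a\FF^2\otimes\det^b$ over
$\calO\llbracket\rmK_p\rrbracket$. From the definition of an
$\calO\llbracket\rmK_p\rrbracket$-projective augmented module of type $\Or$
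\cite[Definition~2.2]{Ren}, we need just one clause. If $\Or$ has type $(a,b)$,
with companion $(a',b')$, then the underlying
$\calO\llbracket\rmK_p\rrbracket$-module is a sum of $m\geq1$ copies of
$P_{a,b}$ when $\Or|_{I_{\QQ_p}}$ is nonsplit, and of $P_{a,b}\oplus P_{a',b'}$
when it is split.

The companion of a generic $\ve$-related pair is again generic and
$\ve$-related. So from now on, $\tH$ denotes any nonzero finite direct sum of
modules $P_{a,b}$ with $(a,b)$ generic and $\ve$-related. This covers all the
modules in Theorem~\ref{keythm}. For $k\in\calK$ put
\begin{align*}
d^{\ur}_{\tH,k}&:=\rank_\calO\Hom_{\calO[\rmK_p]}
 \big(\tH,\calO[z]^{\leq k-2}\otimes\ve_1\circ\det\big),\\
d^{\Iw}_{\tH,k}&:=\rank_\calO\Hom_{\calO[\Iw_p]}
 \big(\tH,\calO[z]^{\leq k-2}\otimes(\ve_1\times\ve_1)\big),
\end{align*}
where $\Iw_p\subset\rmK_p$ is the Iwahori subgroup and homomorphisms are
continuous. Both ranks are additive in $\tH$.

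\begin{proposition}[{\cite[Corollary~4.4 and Proposition~4.7]{LTXZ1}}]
\label{prop:dim}
Let $\tH=P_{a,b}$. Write $\ve=\omega^{b-s}\times\omega^{a+b+s}$ with
$0\leq s\leq p-2$, and put
\[
\delta:=\fl{\frac{s+\{a+s\}}{p-1}},\qquad
(t_1,t_2):=\begin{cases}
(s+\delta,\ a+s+\delta+2)&\text{if }a+s<p-1,\\
(\{a+s\}+\delta+1,\ s+\delta+1)&\text{if }a+s\geq p-1.
\end{cases}
\]
Then for every $k\in\calK$,
\[
d^{\Iw}_{\tH,k}=2k_\bullet+2-2\delta,\qquad
d^{\ur}_{\tH,k}=\fl{\frac{k_\bullet-t_1}{p+1}}+\fl{\frac{k_\bullet-t_2}{p+1}}+2.
\]
\end{proposition}

(In \cite{LTXZ1} one first twists by a power of $\omega\circ\det$ to make $b=0$.)

\subsection{Ghost series and Newton polygons}

\begin{definition}\label{def:ghost}
The \emph{ghost series} of $\tH$ is
\[
G^{(\ve)}_{\tH}(w,t):=\sum_{n\geq0}g_{\tH,n}(w)t^n,\qquad
g_{\tH,n}(w):=\prod_{k\in\calK}(w-w_k)^{m_{\tH,n}(k)},
\]
where
\[
m_{\tH,n}(k):=\max\Big\{0,\ \min\big\{n-d^{\ur}_{\tH,k},\
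d^{\Iw}_{\tH,k}-d^{\ur}_{\tH,k}-n\big\}\Big\}.
\]
\end{definition}

The Newton polygon of an entire series $f=\sum a_nt^n$ with $a_0=1$ is the
lower convex hull of the points $(n,v_p(a_n))$. If its slopes are
$\alpha_1\leq\alpha_2\leq\cdots$, then for every $\alpha\in\RR$,
\[
\min_{n\geq0}\big(v_p(a_n)-n\alpha\big)=\sum_{i}\min\{0,\alpha_i-\alpha\}.
\]
This function of $\alpha$ determines the slopes, and it is additive under $\#$.
Ghost series are entire (Corollary~\ref{cor:entire}). Hence, putting
\[
L_{\tH}(w_\star,\alpha):=\min_{n\geq0}\big(v_p(g_{\tH,n}(w_\star))-n\alpha\big),
\]
we see that \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:L}
L_{\tH}(w_\star,\alpha)=\sum_{i=1}^uL_{\tH_i}(w_\star,\alpha)
\quad\text{for all }\alpha\in\RR.
\end{equation}

\section{The common minimum}\label{S3}

We write $[S]$ for $1$ if the statement $S$ is true, and for $0$ otherwise.

\begin{notation-definition}\label{not:X}\hspace{2em}
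\begin{enumerate}
\item We index weights by $h=k-1$, and put
\[
\calH:=\{k-1\mid k\in\calK\},\qquad
\calX:=\{x\in\ZZ_{\geq0}\mid 2x\not\equiv k_0-1\bmod (p-1)\}.
\]
Since $p+1\equiv2\bmod(p-1)$, none of $\frac{h}{p+1}$, $\frac h2$,
$\frac{ph}{p+1}$ lies in $\calX$ when $h\in\calH$.

\item For $h\in\calH$ and $x\in\calX$ put
\[
\chi_h(x):=\big[\tfrac{h}{p+1}<x\big]-2\big[\tfrac h2<x\big]
+\big[\tfrac{ph}{p+1}<x\big],\qquad
\rho_x(w):=\prod_{h\in\calH}(w-w_{h+1})^{\chi_h(x)}.
\]
The product is finite.

\item A multiset of elements of $\calX$, with finite multiplicities, is
\emph{balanced} if $x$ and $h-x$ have the same multiplicity whenever
$h\in\calH$ and $0<x<h$.

\item For $(a,b)$ and $s$ as in Proposition~\ref{prop:dim}, let $\xi<\xi'$ be
the numbers $s$ and $\{a+s\}+1$ in increasing order, and put
\[
X_{a,b}:=\big(\xi+(p-1)\ZZ_{\geq0}\big)\cup\big(\xi'+(p-1)\ZZ_{\geq0}\big).
\]
Let $X_{\tH}$ be the union, with multiplicity, of the $X_{a,b}$ over the
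summands $P_{a,b}$ of $\tH$.
\end{enumerate}
\end{notation-definition}

\begin{lemma}\label{lem:product}
$X_{\tH}$ is a balanced multiset in $\calX$. If its elements are
$x_1\leq x_2\leq\cdots$, then
\[
g_{\tH,n}=\rho_{x_1}\rho_{x_2}\cdots\rho_{x_n}\quad\text{for all }n\geq0.
\]
\end{lemma}

\begin{proof}
First let $\tH=P_{a,b}$. In the two cases of Proposition~\ref{prop:dim}, the
pair $(\xi,\xi')$ is $(s,a+s+1)$ and $(a+s+2-p,s)$ respectively. Also
$k_0-2=\{a+2s\}$. So in both cases $\xi,\xi'\in[0,p-1]$, and
\begin{gather*}
0<\xi'-\xi<p-1,\qquad \xi+\xi'=k_0-1+(p-1)\delta,\\
t_1=\xi+\delta,\qquad t_2=\xi'+\delta+1.
\end{gather*}
Thus the positive elements of $X_{a,b}$ are all the positive integers in two
distinct classes modulo $p-1$, and $x\mapsto h-x$ swaps these classes for every
$h\in\calH$. Hence $X_{a,b}$ lies in $\calX$ and is balanced.

Let $h=k-1\in\calH$ and $J:=k_\bullet-\delta\geq-1$, so that
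$h=\xi+\xi'+(p-1)J$. Using $0<\xi'-\xi<p-1$, we obtain the following
equivalent conditions on $i\geq0$.
\[
\begin{array}{|c|c|c|}
\hline
x&(p+1)x<h&2x<h\\ \hline
\xi+(p-1)i&(p+1)i\leq J-\xi&2i\leq J\\ \hline
\xi'+(p-1)i&(p+1)i\leq J-\xi'-1&2i+1\leq J\\ \hline
\end{array}
\]
Here $J-\xi=k_\bullet-t_1$ and $J-\xi'-1=k_\bullet-t_2$, and both are at least
$-(p+1)$. Let $N(y)$ be the number of elements of $X_{\tH}$ less than $y$.
Counting the solutions $i$ and comparing with Proposition~\ref{prop:dim} gives
\begin{equation}\label{eq:count}
N\big(\tfrac h{p+1}\big)=d^{\ur}_{\tH,k},\qquad
N\big(\tfrac h2\big)=\tfrac12d^{\Iw}_{\tH,k}.
\end{equation}

By additivity, $X_{\tH}$ is balanced and satisfies \eqref{eq:count} for every
$\tH$. Reflecting the interval $(\frac h{p+1},\frac h2)$ about $\frac h2$, we
get $N(\frac{ph}{p+1})=d^{\Iw}_{\tH,k}-d^{\ur}_{\tH,k}$. Therefore
\[
\chi_h(x_n)=\begin{cases}
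1&\text{if }d^{\ur}_{\tH,k}<n\leq\frac12d^{\Iw}_{\tH,k},\\
-1&\text{if }\frac12d^{\Iw}_{\tH,k}<n\leq d^{\Iw}_{\tH,k}-d^{\ur}_{\tH,k},\\
0&\text{otherwise.}
\end{cases}
\]
This equals $m_{\tH,n}(k)-m_{\tH,n-1}(k)$. As $g_{\tH,0}=1$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:entire}
The series $G^{(\ve)}_{\tH}(w_\star,-)$ is entire for every
$w_\star\in\bfm_{\CC_p}$. For fixed $\alpha$, the function
$w\mapsto L_{\tH}(w,\alpha)$ is continuous on the disc $v_p(w)\geq1$.
\end{corollary}

\begin{proof}
We have $\deg\rho_x=\sum_h\chi_h(x)=\frac{p-1}{p}x+O(1)$ and $x_n\to\infty$, so
$\frac1n\deg g_{\tH,n}\to\infty$. By \eqref{eq:dist},
$v_p(g_{\tH,n}(w))\geq\min\{1,v_p(w)\}\deg g_{\tH,n}$. This gives the first
claim. It also shows that on the disc $v_p(w)\geq1$ the minimum defining
$L_{\tH}(w,\alpha)\leq0$ may be taken over a fixed finite set of $n$, which
gives the second.
\end{proof}

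\begin{notation-definition}\label{not:Phi}
Fix $\alpha\in\RR$ and $w_\star\in\bfm_{\CC_p}\setminus\{w_k\mid k\in\calK\}$.
\begin{enumerate}
\item For $h\in\calH$ and $x\in\calX$ put
\[
\nu(h):=v_p(w_\star-w_{h+1})\in(0,\infty),\qquad
\mu(x):=v_p(\rho_x(w_\star))=\sum_{h\in\calH}\nu(h)\chi_h(x).
\]
\item For a balanced multiset $X$ and $y\in\RR\setminus\calX$ put
\[
\Phi_X(y):=\sum_{x\in X,\ x<y}\big(\mu(x)-\alpha\big).
\]
\item We add a left endpoint $-1$ to $\calH$, with the convention
$\nu(-1):=\infty$. For $c^-<c^+$ in $\calH\cup\{-1\}$, the interval
$[\frac{c^-}2,\frac{c^+}2]$ is \emph{admissible} if
\[
\nu(h)\leq\min\{\nu(c^-),\nu(c^+)\}\quad\text{for all }h\in\calH\cap(c^-,c^+).
\]
\end{enumerate}
\end{notation-definition}

The next proposition is proved in \S\ref{S4}. Its point is that $y_0$ does not
depend on $X$.

\begin{proposition}\label{prop:main}
Every admissible interval $I$ contains a point $y_0\notin\calX$ such that
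\[
\Phi_X(y_0)=\min_{I\setminus\calX}\Phi_X\quad\text{for every balanced }X.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{keythm}]
We prove \eqref{eq:L}. By the continuity in Corollary~\ref{cor:entire}, we may
assume that $w_\star$ is none of the $w_k$.

The interval $I_c:=[-\frac12,\frac c2]$ is admissible for infinitely many
$c\in\calH$. Indeed, it is so for $c=\min\calH$. Suppose it is so for $c$. By
\eqref{eq:dist}, $\nu(c+(p-1)p^e)=\nu(c)$ for large $e$. So there is a least
$c'>c$ in $\calH$ with $\nu(c')\geq\nu(c)$, and then $I_{c'}$ is admissible.

We have $\Phi_{X_{\tH}}=\sum_i\Phi_{X_{\tH_i}}$. When $I_c$ is admissible,
evaluating this at the point $y_0$ of Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:truncated}
\min_{I_c\setminus\calX}\Phi_{X_{\tH}}
=\sum_{i=1}^u\min_{I_c\setminus\calX}\Phi_{X_{\tH_i}}.
\end{equation}
By Lemma~\ref{lem:product},
\[
v_p(g_{\tH,n}(w_\star))-n\alpha=\sum_{j\leq n}\big(\mu(x_j)-\alpha\big).
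\]
This is affine in $n$ along each block of equal $x_j$, and its values at the
ends of the blocks, including $n=0$, are exactly the values of
$\Phi_{X_{\tH}}$. Hence $L_{\tH}(w_\star,\alpha)$ is the minimum of
$\Phi_{X_{\tH}}$ on $[-\frac12,\infty)\setminus\calX$, and likewise for each
$\tH_i$. Letting $c\to\infty$ in \eqref{eq:truncated} proves \eqref{eq:L}.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{S4}

We keep Notation-Definition~\ref{not:Phi}.

\subsection{A local symmetry}

\begin{lemma}\label{lem:key}
Let $I=[\frac{c^-}2,\frac{c^+}2]$ be admissible, and suppose that $c$ maximizes
$\nu$ on $\calH\cap(c^-,c^+)$. Then there are $\beta\in\RR$ and $\eta\geq0$
with $[\frac c2-\eta,\frac c2+\eta]\subset I\cap(0,c)$ such that $f=\mu$
satisfies, for all $x\in I\cap\calX$,
\begin{equation}\label{eq:centered}
\begin{cases}
f(x)\leq\beta&\text{if }x<\frac c2-\eta,\\
f(x)+f(c-x)=2\beta&\text{if }|x-\frac c2|\leq\eta,\\
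f(x)\geq\beta&\text{if }x>\frac c2+\eta.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $R:=\nu(c)$, $M:=\lceil R\rceil-1$ and $q_e:=(p-1)p^e$. Put $\lambda_e:=1$
for $0\leq e<M$, $\lambda_M:=R-M\in(0,1]$, and $\lambda_{M+1}:=0$. By
\eqref{eq:dist} and the ultrametric inequality, every $h\in\calH$ satisfies
\begin{equation}\label{eq:layers}
\min\{\nu(h),R\}=\min\{1+v_p(h-c),R\}
=\sum_{e=0}^M\lambda_e\,[h\equiv c\bmod q_e].
\end{equation}
In particular,
\begin{equation}\label{eq:close}
\nu(h)\geq R\quad\Longrightarrow\quad h\equiv c\bmod q_M.
\end{equation}

\textbf{Step 1: the choice of $\eta$.} Let $\eta$ be the distance from
$\frac c2$ to the set
\[
Y:=\frac{c+q_M\ZZ}{p+1}\ \cup\ \frac{pc+q_M\ZZ}{p+1}.
\]
This set is disjoint from $\calX$, and $y\mapsto c-y$ swaps its two
progressions. We have $\eta<\frac c2$ because $\frac c{p+1}\in Y$, and clearly
$\eta<\frac{q_M}2$. By admissibility and \eqref{eq:close}, $c^+-c\geq q_M$, and
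either $c-c^-\geq q_M$ or $c^-=-1$. This gives the required inclusion.

Call a function $f$ on $I\cap\calX$ \emph{centered} if it satisfies
\eqref{eq:centered} for this $\eta$ and some $\beta$. Constants are centered,
and so are nonnegative linear combinations of centered functions. We write
$\mu$ as such a combination.

\textbf{Step 2: decomposition of $\mu$.} For any integer $x$ with
$2x\not\equiv c\bmod(p-1)$, put
\[
A_e:=\frac{(p+1)x-c}{q_e},\qquad B_e:=\frac{(p+1)x-pc}{q_e},\qquad
C_e:=\frac{2x-c}{q_e}.
\]
None of these is an integer, since each numerator is congruent to $2x-c$ modulo
$p-1$. For $x\in\calX$ and $h=c+q_ej\in\calH$ we have
$\chi_h(x)=[j<A_e]-2[j<C_e]+[j<B_{e+1}]$. The right side vanishes when
$c+q_ej\leq0$, so we may sum over all $j\in\ZZ$ to get
\[
\sum_{h\in\calH,\ h\equiv c\bmod q_e}\chi_h(x)=\fl{A_e}-2\fl{C_e}+\fl{B_{e+1}}.
\]
Insert \eqref{eq:layers} in the definition of $\mu$, and group $B_e$ with $A_e$
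and $C_e$. We obtain
\[
\mu=\theta+\sum_{e=0}^M\lambda_e\psi_e,
\]
where
\begin{align*}
\psi_0(x)&:=\fl{A_0}-2\fl{C_0},\\
\psi_e(x)&:=\fl{A_e}+\fl{B_e}-2\fl{C_e}\qquad(1\leq e\leq M),\\
\theta(x)&:=\sum_{e=1}^{M+1}(\lambda_{e-1}-\lambda_e)\fl{B_e}
+\sum_{h\in\calH,\ \nu(h)>R}(\nu(h)-R)\chi_h(x).
\end{align*}

\textbf{Step 3: $\theta$ is centered.} The coefficients
$\lambda_{e-1}-\lambda_e$ are nonnegative and vanish for $e<M$. For $e\geq M$,
the function $\fl{B_e}$ of $x$ is non-decreasing and jumps only at points of
$Y$. If $\nu(h)>R$, then $h\notin(c^-,c^+)$ by the choice of $c$, so
$[\frac h2<x]$ is constant on $I\cap\calX$. Moreover $\frac h{p+1}$ and
$\frac{ph}{p+1}$ then lie in $Y$, by \eqref{eq:close}.

So on $I\cap\calX$ the function $\theta$ is a constant plus a finite
nonnegative combination of functions $[y<x]$ with $y\in Y$. Each of these is
centered: take $\beta=0$ if $y\geq\frac c2+\eta$, and $\beta=1$ if
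$y\leq\frac c2-\eta$.

\textbf{Step 4: each $\psi_e$ is centered.} Replacing $x$ by $c-x$ sends
$(A_e,B_e,C_e)$ to $(-B_e,-A_e,-C_e)$, and $\fl{-z}=-1-\fl z$ for $z\notin\ZZ$.

Since $A_0=x+C_0$, we have $\psi_0(x)=x-\lfloor\frac{2x-c}{p-1}\rfloor$. This
is non-decreasing in the integer $x$, and $\psi_0(x)+\psi_0(c-x)=c+1$. So
$\psi_0$ is centered, with $\beta=\frac{c+1}2$.

Now let $1\leq e\leq M$. Then $\psi_e(c-x)=-\psi_e(x)$, so it suffices to show
that $\psi_e(x)\geq0$ for $x>\frac c2+\eta$. For such $x$ we have $C_e>0$.
\begin{itemize}
\item If $C_e>1$, then $A_e+B_e=(p+1)C_e$ gives $\psi_e(x)>(p-1)C_e-2>0$.
\item If $C_e<1$, then $\psi_e(x)=\fl{A_e}+\fl{B_e}$. By the symmetry of $Y$,
one of the points $\frac c2\pm\eta$ lies in its first progression. As
$q_e\mid q_M$, this point equals $\frac{c+q_ej}{p+1}$ for some $j\in\ZZ$. It
lies strictly between $c-x$ and $x$, which says that $-B_e<j<A_e$. Hence
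$\psi_e(x)\geq j+(-j)=0$.
\end{itemize}
Thus $\mu$ is centered.
\end{proof}

\subsection{Bisection}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $I=[\frac{c^-}2,\frac{c^+}2]$. We use induction on the size of
$\calH\cap(c^-,c^+)$.

If this set is empty, every $\chi_h$ is non-decreasing on $I\cap\calX$, and
hence so is $\mu$. We can then choose $y_0\in I\setminus\calX$ so that, on
$I\cap\calX$, we have $\mu\leq\alpha$ to the left of $y_0$ and $\mu>\alpha$ to
its right. This point minimizes every $\Phi_X$.

Otherwise take $c$, $\beta$ and $\eta$ as in Lemma~\ref{lem:key}. None of them
depends on $X$. By the choice of $c$, both $I^-:=[\frac{c^-}2,\frac c2]$ and
$I^+:=[\frac c2,\frac{c^+}2]$ are admissible. Let $X$ be balanced. For
$y\in[\frac c2-\eta,\frac c2]\setminus\calX$, pairing $x$ with $c-x$ and using
the middle line of \eqref{eq:centered} gives
\begin{equation}\label{eq:reflect}
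\Phi_X(c-y)-\Phi_X(y)=\sum_{x\in X,\ y<x<c-y}(\beta-\alpha).
\end{equation}

Suppose that $\beta\leq\alpha$. By the first line of \eqref{eq:centered},
$\Phi_X$ is non-increasing from $\frac{c^-}2$ to $\frac c2-\eta$, which is a
point of $Y$ and so is not in $\calX$. By \eqref{eq:reflect}, its value at any
point between $\frac c2-\eta$ and $\frac c2$ is at least its value at the
mirror point, which lies in $I^+$. So for every $X$, the minimum of $\Phi_X$ on
$I\setminus\calX$ is attained in $I^+$.

Suppose that $\beta>\alpha$. Then $\Phi_X$ is non-decreasing from
$\frac c2+\eta$ to $\frac{c^+}2$, and \eqref{eq:reflect} is nonnegative. So for
every $X$, the minimum is attained in $I^-$.

The induction hypothesis, applied to $I^+$ or to $I^-$ respectively, provides
$y_0$.
\end{proof}

\begin{remark}\label{rem:error}
We indicate where the construction of a counterexample in \cite[\S4.2]{Ren}
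fails. This remark uses the notation of that section, and nothing above depends
on it. Put $Q^\pm:=Q_{w_0}\pm\frac{(p+1)r_0}2$. Both integers have valuation
$2p$.

The construction rests on \cite[Proposition~4.20(2)]{Ren}, whose proof needs
\[
F^{(s)}_k(r_0)+F^{(s)}_k(r_0+1)<0\quad\text{for }s>s_1.
\]
This is deduced there from the equality
$F^{(s)}_k(r_0)-F^{(s)}_k(r_0-1)=2(2s-k_0)$. But by the formula for
$F^{(s)}_k$ that opens the proof of \cite[Lemma~4.14]{Ren}, this difference
also contains $2\sum v_p(i)$, taken over
\[
Q^-+s_1-s=B^{(s)}_{k,\ell-r_0+1}<i\leq B^{(s)}_{k,\ell-r_0+2}=Q^-+s_1+s-k_0+1.
\]
For $s>s_1$ this range contains $Q^-$, so a term $4p$ has been lost.

The step cannot be repaired. Since $v_p(Q^++j)=v_p(Q^-+j)$ for $|j|<r_0$, the
same formula shows that $F^{(s)}_k(r_0)+F^{(s)}_k(r_0+1)$ does not depend on
$s$. The proof of part~(1) of that proposition shows that this sum is positive
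for $s=s_1$.
\end{remark}

\begin{thebibliography}{LTXZ-2}

\bibitem[BP-1]{BP1}
J. Bergdall and R. Pollack,
Slopes of modular forms and the ghost conjecture,
{\it Int. Math. Res. Not.} (2019), no.~4, 1125--1144.

\bibitem[BP-2]{BP2}
J. Bergdall and R. Pollack,
Slopes of modular forms and the ghost conjecture, II,
{\it Trans. Amer. Math. Soc.} {\bf 372} (2019), 357--388.

\bibitem[BP-3]{BP3}
J. Bergdall and R. Pollack,
On the variation of slopes over moduli stacks of Galois representations,
arXiv:2609.12281 (2026).

\bibitem[LTXZ-1]{LTXZ1}
R. Liu, N. X. Truong, L. Xiao and B. Zhao,
A local analogue of the ghost conjecture of Bergdall--Pollack,
{\it Peking Math. J.} {\bf 7} (2024); arXiv:2206.15372.

\bibitem[LTXZ-2]{LTXZ2}
R. Liu, N. X. Truong, L. Xiao and B. Zhao,
Slopes of modular forms and geometry of eigencurves,
{\it Ann. of Math.}; arXiv:2302.07697.

\bibitem[Ren]{Ren}
R. Ren,
The slope-invariant of local ghost series under direct sum,
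arXiv:2207.12145 (July 2022).

\bibitem[Wang]{Wang}
L. Wang,
The local and global ghost theorems in the non-generic case,
arXiv:2609.16714 (2026).

\end{thebibliography}
\end{document}
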